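\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Spectral tails and critical dimensions of the sparse random block Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian of a random network of $N$ sites, with mean coordination $Z$ and
randomly oriented springs in $d$ dimensions, is known to have the
Marchenko-Pastur density when $d\to\infty$ at fixed $Z/d$. That limit does not
determine the spectral gap. For $Z/d>2$ we prove that the number of eigenvalues
beyond a point $\lambda$ outside the Marchenko-Pastur band, on either side, is
$N\exp[-d\,\Phi(\lambda)+o(d)]$, and we evaluate $\Phi$. The result holds
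whenever $d\to\infty$ and $N/d\to\infty$. It gives the limits of the extreme
eigenvalues for every value of $\ln N/d$. Each band edge is the true edge of the
spectrum precisely when $d$ is at least a critical multiple of $\ln N$, and the
gap closes at $d=\ln N/[Z/d-1-\ln(Z/d)]$. When $N\to\infty$ is taken first,
$\Phi$ gives the exponentially small tails of the density of states.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field theories of amorphous solids describe the vibrational spectrum by the
Marchenko-Pastur (MP) distribution~\cite{Parisi,FPUZ}. For an unstressed network
above the isostatic point this distribution has a gap, and its lowest frequency
grows as $Z-2d$. In finite dimension the gap is filled by localized modes.
Parisi noted that their density may be exponentially small~\cite{Parisi}.
Benetti \emph{et al.} studied them numerically in $d=3$, and related low-frequency
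modes to weakly coordinated sites and to small eigenvalues of a local Wishart
matrix~\cite{Benetti}.

Cicuta, Krausser, Milkus and Zaccone~\cite{CKMZ} considered a block Laplacian on
an Erd\H{o}s-R\'enyi graph, in which $d$ is a free parameter. From five moments
and from numerical spectra they conjectured that its density tends to the MP law
for $d\to\infty$ at fixed $Z/d$. Pernici and Cicuta proved the
conjecture~\cite{PC} and extended it to other distributions of the
blocks~\cite{CP}. Dembczak-Ko{\l}odziejczyk and Lytova proved convergence in
probability when $N$ and $d$ diverge together~\cite{DL}. These theorems concern
weak convergence, so they are insensitive to a vanishing fraction of the
eigenvalues. They leave open whether the network has a gap, how large $d$ must be
for this to happen, and how many modes lie outside the band.

Here we answer these three questions. We find the exact exponential order of the
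number of modes on both sides of the band, for any relative growth of $N$ and $d$
with $N\gg d\gg1$. To our knowledge, even the absence of outliers for
$d\gg\ln N$ had not been proved for this model.

The closest results of this kind concern the scalar adjacency matrix, where
vertices of large degree create outliers once the mean degree is of order
$\ln N$~\cite{ADK,TY}. The picture of one atypical site in a typical medium is the
single-defect approximation~\cite{BM,SC}. We show that for the block Laplacian
this picture gives the exact exponent. The defect is a joint fluctuation of the
number and of the directions of the springs at one site.

\section{Model}

Each pair of the $N$ sites is joined by a link with probability $Z/N$,
independently. A link $l=\{i,j\}$ carries an independent uniform unit vector
$n_l\in\mathbb R^d$ and the projector $X_l=n_ln_l^{T}$. For a displacement
$x=(x_1,\dots,x_N)$, $x_i\in\mathbb R^d$, the Laplacian $L$ and its diagonal
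blocks $D_i$ are given by
\begin{equation}
x^TLx=\sum_{l=\{i,j\}}\bigl[n_l\cdot(x_i-x_j)\bigr]^2,\qquad
D_i=\sum_{l\ni i}X_l .
\end{equation}
We remove the $d$ translations by restricting $L$ to
$\HH=\{x:\sum_ix_i=0\}$. The orthogonal projector on $\HH$ is $\Pi$.

Throughout,
\begin{equation}
p=Z/d>2\ \text{ is fixed},\qquad d\to\infty,\qquad N/d\to\infty .
\label{regime}
\end{equation}
In this regime the eigenvalue distribution converges weakly in probability to
\begin{equation}
\rho_{MP}(\lambda)=\frac{\sqrt{(b-\lambda)(\lambda-a)}}{4\pi\lambda},\qquad
a=(\sqrt p-\sqrt2)^2,\quad b=(\sqrt p+\sqrt2)^2,
\label{MP}
\end{equation}
see Ref.~\cite{DL}. To treat both sides of the band together we set $\sigma=+1$
for $0<\lambda<a$ and $\sigma=-1$ for $\lambda>b$. Let $\NN(\lambda)$ be the
number of eigenvalues of $L|_\HH$ \emph{beyond} $\lambda$, that is, in
$[0,\lambda]$ if $\sigma=+1$ and in $[\lambda,\infty)$ if $\sigma=-1$.

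``With high probability'' means with probability tending to one. The symbols
$\succ$ and $\preceq$ refer to the order of symmetric matrices. The positive
constants $c,C$ do not depend on $N$ or $d$.

\section{Evaluation of the spectral tails}

The exponent is the composition of two functions. The first converts an
eigenvalue $\lambda$ of the network into an eigenvalue $s$ of a single block
$D_i$:
\begin{equation}
s(\lambda)=\frac{3\lambda+p-2-\sigma\sqrt{(\lambda-a)(\lambda-b)}}{4}.
\label{s}
\end{equation}
The second measures how unlikely it is that $D_i$ has such an eigenvalue. Put
$\theta_*=\infty$ if $\sigma=+1$ and $\theta_*=1$ if $\sigma=-1$, and define
\begin{gather}
h(\kappa)=\kappa\ln\frac\kappa p-\kappa+p,\qquad
f_\kappa(t)=\max\Bigl\{0,\ \sigma\Bigl(\frac{\kappa}{1+\sigma t}-s\Bigr)-\frac1t\Bigr\},
\label{hf}\\
I(s)=\min_{\kappa\ge0}\Bigl\{h(\kappa)+\frac12\int_0^{\theta_*}f_\kappa(t)\,dt\Bigr\},
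\qquad \Phi(\lambda)=I\bigl(s(\lambda)\bigr).
\label{Phi}
\end{gather}
The term $h(\kappa)$ is the cost of having $\kappa d$ links. The integral, which
is elementary, is the cost of arranging their directions.

\begin{theorem}\label{main}
Assume Eq.~(\ref{regime}). Fix $\lambda\in(0,a)\cup(b,\infty)$ and $\eta>0$.
Then, with high probability,
\begin{equation}
\bigl\lfloor N e^{-d[\Phi(\lambda)+\eta]}\bigr\rfloor\ \le\ \NN(\lambda)\ \le\
N e^{-d[\Phi(\lambda)-\eta]} .
\label{count}
\end{equation}
\end{theorem}

The following parametrization explains Eq.~(\ref{s}) and is used in the proof.
Call a real number $g\neq0$ \emph{admissible} if $g>-1/2$ and
$2pg^2<(1+2g)^2$, and set
\begin{equation}
\Lambda(g)=\frac{p}{1+2g}-\frac1g .
\end{equation}
The function $\Lambda$ maps the positive admissible numbers increasingly onto
$(-\infty,a)$, and the negative ones increasingly onto $(b,\infty)$. Its inverse
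$g(\lambda)$ is the Stieltjes transform of $\rho_{MP}$. Solving the quadratic
equation $\Lambda(g)=\lambda$ gives
\begin{equation}
s(\lambda)=(1+g)\lambda=\frac{p}{1+\tau}-\frac1\tau,\qquad
\tau=\frac{g}{1+g},\qquad p\tau^2<(1+\tau)^2 .
\label{sub}
\end{equation}
In particular $s(\lambda)$ is strictly increasing on each side of the band. In
physical terms, a unit spring attached to a medium of compliance $g$ has
stiffness $1/(1+g)$. Site $i$ therefore resonates at $\lambda$ when $D_i/(1+g)$
has the eigenvalue $\lambda$.

Appendix~\ref{site} evaluates the probability of such a site. Appendix~\ref{lower}
builds a trial mode around it, which proves the lower bound in
Eq.~(\ref{count}). The upper bound must exclude every other source of outliers,
including clusters of defects and extended modes. It is proved in
Appendices~\ref{flow} and~\ref{upper}. The main tool is a process that adds the
links one at a time while a resolvent with real spectral parameter evolves as an
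exact martingale.

\section{Results and discussion}

We first describe the shape of $\Phi$. The spectrum of a typical block $D_i$
fills the interval with end points $p+1\mp2\sqrt p$. At the band edges
Eq.~(\ref{s}) gives $s=p+1\mp\frac32\sqrt{2p}$. Since $\frac32\sqrt2>2$, these
values lie strictly outside that interval. Hence $\Phi$ does not vanish at the
edges. Its limits there are the positive numbers
\begin{equation}
\beta_a=I\bigl(p+1-\tfrac32\sqrt{2p}\bigr),\qquad
\beta_b=I\bigl(p+1+\tfrac32\sqrt{2p}\bigr).
\end{equation}
By Appendix~\ref{rate}, $\Phi$ is continuous, decreases strictly on $(0,a)$ from
\begin{equation}
\beta_0=p-1-\ln p
\end{equation}
to $\beta_a$, and increases strictly on $(b,\infty)$ from $\beta_b$ to $\infty$.
We now consider three limiting cases.

In the first, the dimension grows at least logarithmically with the size.

\begin{corollary}\label{edges}
Assume Eq.~(\ref{regime}) and $\ln N/d\to\beta\in[0,\infty)$. The spectrum of
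$L|_\HH$ converges in probability, in the Hausdorff distance, to the interval
$[\lambda_-,\lambda_+]$, where
\begin{equation}
\lambda_-=\begin{cases}
a,&\beta\le\beta_a,\\
\text{the root of }\Phi=\beta\text{ in }(0,a),&\beta_a<\beta<\beta_0,\\
0,&\beta\ge\beta_0,\end{cases}
\qquad
\lambda_+=\begin{cases}
b,&\beta\le\beta_b,\\
\text{the root of }\Phi=\beta\text{ in }(b,\infty),&\beta>\beta_b .\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
If $\Phi(\lambda)>\beta$, the upper bound in Eq.~(\ref{count}) tends to zero for
small $\eta$, so there is no eigenvalue beyond $\lambda$. If
$\Phi(\lambda)<\beta$, then $\NN(\lambda)=N^{1-\Phi(\lambda)/\beta+o(1)}$. Since
$\Phi$ is strictly monotone, every interval on which $\Phi<\beta$ contains
eigenvalues. So does every subinterval of $[a,b]$, by Eq.~(\ref{MP}).
\end{proof}

Thus the spectrum converges to the MP band if and only if
$\beta\le\min(\beta_a,\beta_b)$. Reference~\cite{CKMZ} observed that the lower
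end of the spectrum depends only weakly on $d$. For the smallest eigenvalue,
Corollary~\ref{edges} gives the range in which this holds. The gap stays at $a$
down to $d\simeq\ln N/\beta_a$, then shrinks, and closes at
$d\simeq\ln N/\beta_0$.

The second case is the order of limits of Refs.~\cite{CKMZ,PC}, where
$N\to\infty$ comes first. At fixed $d$ the eigenvalue distribution converges
weakly in probability to a nonrandom law $\mu_d$. Indeed, deleting the links at
sites whose degree exceeds a large cutoff is a perturbation of small relative
rank. The remaining matrix is bounded, and its moments are averages of local
functions of the graph, which obey a law of large numbers.

\begin{corollary}
For $0<\lambda<a$ and for $\lambda>b$, respectively,
\begin{equation}
\lim_{d\to\infty}\frac1d\ln\mu_d([0,\lambda])=-\Phi(\lambda),\qquad
\lim_{d\to\infty}\frac1d\ln\mu_d([\lambda,\infty))=-\Phi(\lambda).
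\end{equation}
\end{corollary}

\begin{proof}
Take $\lambda_1<\lambda<\lambda_2$ on the same side of the band. By weak
convergence we can choose $N=N(d)\ge e^{d^2}$ so that, with probability at least
$1/2$, the mass of $\mu_d$ beyond $\lambda$ lies between $\NN(\lambda_1)/Nd$ and
$\NN(\lambda_2)/Nd$, up to an error $e^{-d^2}$. Apply Theorem~\ref{main} and let
$\lambda_1,\lambda_2\to\lambda$.
\end{proof}

These tails are smaller than every power of $1/d$. Counting contacts alone does
not give their exponent. A site with typical directions would need
$\kappa=(1+\sigma\sqrt s)^2$. When $\kappa$ moves from this value towards $p$,
$h$ decreases linearly, while the integral in Eq.~(\ref{Phi}) grows with the
power $3/2$. The optimal defect therefore has atypical directions as well as an
atypical coordination.

The third case is the approach to the isostatic point, $p\downarrow2$, taken
after $d\to\infty$. Then $p+1-\frac32\sqrt{2p}\to0$, and both $\beta_a$ and
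$\beta_0$ tend to $1-\ln2$. The two critical dimensions of the gap merge at
$d\simeq\ln N/(1-\ln2)$. Above this value the lowest frequency is
$\sqrt a=\sqrt{Z/d}-\sqrt2$, which is linear in $Z-2d$. Below it there is no gap.

\section{Conclusions}

The MP limit of the sparse block Laplacian has been sharpened to a count of the
eigenvalues outside the band, exact on the exponential scale. One function,
$\Phi$, gives the tails of the density of states, the extreme eigenvalues, and
the dimension a network of $N$ sites needs for its spectrum to be the mean-field
band.

The results are asymptotic in $d$. They do not give the prefactor of the tails,
or the low-frequency power law in $d=3$. We have not treated $Z\le2d$ or the
adjacency block matrix. For the latter, the argument that excludes pairs of
defects (Lemma~\ref{pair}) does not carry over.

\appendix

\section{A single site}\label{site}

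\subsection{The rate function}\label{rate}

In this appendix $0<s<(\sqrt p-1)^2$ if $\sigma=+1$, and $s>(\sqrt p+1)^2$ if
$\sigma=-1$. For $0\le\theta\le\theta_*$ let
\begin{equation}
J(\theta)=\min_{\kappa\ge0}\Bigl\{h(\kappa)+\frac12\int_0^\theta f_\kappa(t)\,dt\Bigr\},
\end{equation}
so that $J(\theta_*)=I(s)$. Since $h$ vanishes only at $p$, we have $J(\theta)>0$
whenever $\int_0^\theta f_p>0$. In particular $I(s)>0$.

The function $f_\kappa$ is nondecreasing in $\sigma\kappa$. It vanishes
identically exactly when $\sigma\kappa\le\sigma\kappa_s$, where
$\kappa_s=(1+\sigma\sqrt s)^2$. Hence the minimizers lie between $p$ and
$\kappa_s$, and $I$ is continuous.

When $\sigma s$ increases, $I$ decreases strictly. Indeed, either the integral at
the minimizer is positive, and then it decreases, or the minimizer is $\kappa_s$,
and then $h(\kappa_s)$ decreases. As $s\to0$ the integral diverges for each
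$\kappa>1$, while $\kappa_s\to1$. So $I\to h(1)=\beta_0$, locally uniformly in
$p>1$. As $s\to\infty$ the integral diverges uniformly for bounded $\kappa$, so
$I\to\infty$.

\subsection{Known facts on Wishart matrices}

Let $H=\sum_{l=1}^k\gamma_l\gamma_l^T$, where the $\gamma_l\in\mathbb R^d$ are
independent centered Gaussian vectors with covariance $1/d$ times the identity,
and let $k/d\to\kappa$. Denote by $\rho_\kappa$ the limiting eigenvalue
distribution of $H$. Above its support, and also below it if $\kappa>1$, the
transform $\tau_\kappa(s)=\int\rho_\kappa(dy)/(y-s)$ is the root of smaller
modulus of $s=\kappa/(1+\tau)-1/\tau$. So if $f_\kappa\not\equiv0$, it is
positive exactly on an interval $(t_1,t_2)$ with $t_1=|\tau_\kappa(s)|$.

An event is called \emph{negligible} if its probability is $O(e^{-Kd})$ for every
$K$. We use three published results.

(W1) The event that the eigenvalue distribution of $H$ lies outside a fixed weak
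neighborhood of $\rho_\kappa$ is negligible~\cite{GZ}. Each of the events
$\lambda_{\max}(H)^{1/2}\ge\sqrt{k/d}+1+y$ and (for $k>d$)
$\lambda_{\min}(H)^{1/2}\le\sqrt{k/d}-1-y$ has probability at most
$e^{-dy^2/2}$~\cite{DS}.

(W2) For $\kappa>1$~\cite{KP,GNR},
\begin{equation}
\lim\frac1d\ln\PP\bigl(\lambda_{\min}(\sigma H)\le\sigma s\bigr)
=-\frac12\int_0^{\theta_*}f_\kappa(t)\,dt .
\end{equation}
The rate is usually written as the integral of
$\sqrt{(y-\kappa-1)^2-4\kappa}/2y$ between $s$ and the edge
$(\sqrt\kappa-\sigma)^2$, and is zero if $s$ is not beyond that edge. The two
forms agree, because both vanish at the edge and both have $s$-derivative
$-\sigma(t_2-t_1)/2$.

(W3) Let $M_d$ be real symmetric $d\times d$ matrices of bounded norm. Suppose
that their eigenvalue distributions tend to $\mu$, and that their largest
eigenvalues tend to a point $y$ above the support of $\mu$. Then for
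$t\ge\int\mu(dz)/(y-z)$~\cite{GM},
\begin{equation}
\lim\frac2d\ln\int e^{td\,n^TM_dn/2}\,dn=ty-1-\ln t-\int\ln(y-z)\,\mu(dz),
\end{equation}
where $dn$ is the uniform probability on the unit sphere.

We realize the directions as $n_l=\gamma_l/|\gamma_l|$. For $k\le Cd$, the event
\begin{equation}
\max_l\bigl||\gamma_l|^2-1\bigr|\le d^{-1/3}
\label{lengths}
\end{equation}
has probability tending to one and is \emph{independent of the directions}. By
Stirling's formula a site has degree $k=\kappa d+o(d)$ with probability
$e^{-dh(\kappa)+o(d)}$. Together with (W1) and the Chernoff bound for the degree,
this shows that for every $K$ there is a $C_0$ with
\begin{equation}
\PP\bigl(\deg i>C_0d\ \text{ or }\ \|D_i\|>C_0\bigr)\le e^{-Kd}
\label{apriori}
\end{equation}
for large $d$.

\subsection{Large deviations of a site}

Fix an integer $m$. For $0<\theta\le\theta_*$, call site $i$
\emph{$\theta$-safe} if
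\begin{equation}
\sigma\sum_{l\ni i,\ l\notin F}X_l-\frac1\theta\sum_{l\in F}X_l\ \succ\ \sigma s
\label{safe}
\end{equation}
for every set $F$ of at most $m+3$ links at $i$, with $1/\infty=0$. A
$\theta$-safe site is $\theta'$-safe for all $\theta'\ge\theta$.

\begin{lemma}\label{ld}
(i) $\PP(i\text{ is not $\theta$-safe})\le e^{-dJ(\theta)+o(d)}$. The same bound
holds conditionally on the presence and the direction of one given link at $i$.

(ii) There is an integer $k=O(d)$ such that
$\PP(\deg i=k,\ \lambda_{\min}(\sigma D_i)\le\sigma s)\ge e^{-dI(s)+o(d)}$.
\end{lemma}

\begin{proof}
(i) We tilt by a spherical integral, as in Refs.~\cite{Maida,GH}. Conditioning on
one link does not change the rate $h$, and its direction is irrelevant by
rotation invariance. By Eq.~(\ref{apriori}) we may restrict to degrees
$k\le C_0d$ and to $\|D_i\|\le C_0$. There are polynomially many choices of $k$
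and $F$. Passing to subsequences, it suffices to show that for $k/d\to\kappa$ and
a fixed $F$, the event that Eq.~(\ref{safe}) fails and $\|D_i\|\le C_0$ has rate
at least $\frac12\int_0^\theta f_\kappa$. We may assume this number is positive.

Put
\[
M=-\sigma\sum_{l\notin F}\gamma_l\gamma_l^T+\theta^{-1}\sum_{l\in F}\gamma_l\gamma_l^T .
\]
Imposing Eq.~(\ref{lengths}) changes the probability of our event by a factor
$1-o(1)$. It then implies $\|M\|\le C$ and $\lambda_{\max}(M)\ge-\sigma s-o(1)$.
By (W1), outside a negligible event the eigenvalue distribution of $-\sigma M$ is
within $o(1)$ of $\rho_\kappa$.

Take $t_1<t<\min(\theta,t_2)$ and let $\mathcal Z=\int e^{td\,n^TMn/2}dn$.
Gaussian integration gives
\[
\E\,\mathcal Z=(1+\sigma t)^{-(k-|F|)/2}(1-t/\theta)^{-|F|/2}.
\]
Lowering to $-\sigma s$ all eigenvalues of $M$ above that value can only decrease
$\mathcal Z$. So on our event (W3) gives
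\[
\frac2d\ln\mathcal Z\ge-\sigma ts-1-\ln t-\int\ln|y-s|\,\rho_\kappa(dy)-o(1).
\]
By Markov's inequality the rate is at least $\Psi(t)/2$, where
\[
\Psi(t)=\kappa\ln(1+\sigma t)-\sigma ts-1-\ln t-\int\ln|y-s|\,\rho_\kappa(dy).
\]
On $(t_1,t_2)$ we have $\Psi'=f_\kappa$. Also $\Psi(t_1)=0$: its total derivative
in $s$ is $-\sigma t_1+\tau_\kappa(s)=0$, and it tends to zero as
$\sigma s\to-\infty$. Letting $t\uparrow\min(\theta,t_2)$ proves (i).

(ii) Let $\kappa>1$ be a minimizer in Eq.~(\ref{Phi}), and let
$k=\lceil\kappa d\rceil$. For small $\epsilon$ and large $C$ consider the event
\[
\lambda_{\min}(\sigma H)\le\sigma s-2\epsilon s,\qquad \|H\|\le C,\qquad
|k^{-1}\Tr H-1|\le\epsilon .
\]
Its rate is given by (W2) at the point $(1-2\sigma\epsilon)s$, because the last
two conditions fail with much smaller probability. The event depends only on the
eigenvalues of the Gram matrix $(\gamma_l\cdot\gamma_{l'})$, whose law is
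invariant under $O(k)$. Given those eigenvalues, each diagonal entry
$|\gamma_l|^2$ is a bounded quadratic form in a uniform unit vector of
$\mathbb R^k$, with mean $k^{-1}\Tr H$. By concentration on the sphere, all these
entries are within $2\epsilon$ of $1$ with conditional probability $1-o(1)$. Then
$(1-2\epsilon)D_i\preceq H\preceq(1+2\epsilon)D_i$, and so
$\lambda_{\min}(\sigma D_i)\le\sigma s$. Multiply by $\PP(\deg i=k)$ and let
$\epsilon\to0$.
\end{proof}

The next inequality shows that two adjacent defects cannot produce a mode above
the band more cheaply than one.

\begin{lemma}\label{pair}
If $\sigma=-1$, then $J(\theta)+J(1-\theta)\ge I(s)$ for $0\le\theta\le1$.
\end{lemma}

\begin{proof}
Since $0\le f_\kappa\le s$, the function $J$ is nondecreasing and
$(s/2)$-Lipschitz. Where it is differentiable, $J'(t)=f_\kappa(t)/2$ for every
minimizer $\kappa$. Let $t<1/2$ and let $\kappa\ge p$ be a minimizer at $t$. The
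integral $\int_t^{1-t}f_\kappa$ is nonincreasing in $\kappa$, so there is a
minimizer $\kappa'\ge\kappa$ at $1-t$. Then
\[
f_{\kappa'}(1-t)\le f_\kappa(1-t)\le f_\kappa(t),
\]
where the last step uses $(\kappa-1)[1/t-1/(1-t)]\ge0$. Thus $J'(1-t)\le J'(t)$
for almost all $t<1/2$. For $\theta\le1/2$, integration over $(0,\theta)$ gives
$J(1)-J(1-\theta)\le J(\theta)$. The case $\theta>1/2$ follows by symmetry.
\end{proof}

\section{A martingale resolvent}\label{flow}

We show that the MP edges bound the spectrum once a very small fraction of the
sites is pinned. Following a resolvent through rank-one updates is the barrier
method of Ref.~\cite{BSS}. It was used for sharp MP edges in Ref.~\cite{CT}, and
with higher powers of the resolvent in Ref.~\cite{LS}. Random characteristics
appear in Ref.~\cite{vSW}, and a flow that adds the links of an
Erd\H{o}s-R\'enyi graph in continuous time appears in Ref.~\cite{HK}. The version
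below rejects dangerous links and compensates the others exactly by a matrix. It
needs no local law as input, and its estimates are uniform in $N$.

\begin{lemma}\label{pinned}
Fix an admissible $g$ of sign $\sigma$, and $\epsilon,K>0$. For large $d$ there
is, on an extended probability space, a random set $U$ of sites with
$\E|U|\le CNd^{-K}$, such that every $x$ vanishing on $U$ satisfies
\begin{equation}
\sigma\bigl(x^TLx-\Lambda(g)|\Pi x|^2\bigr)\ge-\epsilon|x|^2 .
\label{pin}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the process.} To a pair $i<j$ and a direction $n$ associate the
vector $v\in\HH$ with $v_i=n$, $v_j=-n$ and all other components zero. Let $\nu$
be the measure on these vectors that gives mass $d/N$ to each pair, with $n$
uniform. Its total mass is $|\nu|=\frac12\dim\HH$. For $y\in\HH$ and integer
$q\ge1$,
\begin{equation}
\int(v\cdot y)^2\,d\nu=|y|^2,\qquad
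\int(v\cdot y)^{2q}\,d\nu\le C_q\,d^{1-q}|y|^{2q}.
\label{iso}
\end{equation}
The inequality follows from $\int(n\cdot z)^{2q}dn\le(2q-1)!!\,d^{-q}|z|^{2q}$ and
$\sum_i|y_i|^{2q}\le|y|^{2q}$.

Let vectors arrive as a Poisson process of intensity $dt\,d\nu$, up to the time
$T$ defined by $1-e^{-Td/N}=Z/N$. Note that $T\to p$. The sum of $vv^T$ over the
first arrivals on each pair has the law of $L$, and we identify it with $L$.

Since $g$ is admissible, we can fix $T_*>p$ such that, for all small $\delta>0$,
\begin{equation}
1+2g-2\delta>0,\qquad (2g^2+2\delta)\,T_*\le(1+2g-2\delta)^2 .
\label{Tstar}
\end{equation}
For a symmetric operator $G$ on $\HH$ put
\[
\Delta(t,G,v)=\max\bigl\{|v^TGv-2g|,\ (1-t/T_*)|Gv|^2-2g^2\bigr\}.
\]
Let $\chi(t,G,v)$ equal $1$ for $\Delta\le\delta$, equal $0$ for
$\Delta\ge2\delta$, and be linear in $\Delta$ in between. Where $\chi>0$,
Eq.~(\ref{Tstar}) shows that the vector
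\begin{equation}
u=\frac{Gv}{\sqrt{1+v^TGv}}\qquad\text{satisfies}\qquad
|u|^2\le\frac1{T_*-t}\le C .
\label{u}
\end{equation}
Let $\bar\chi=\chi$ on pairs with no arrival before time $t$, and $\bar\chi=0$ on
the other pairs.

Start from $G_0=g$ times the identity. An arrival $v$ is \emph{accepted} with
probability $\bar\chi(t,G_{t-},v)$, and then $G$ jumps to $G-uu^T$. Between
arrivals,
\[
\dot G=\int\bar\chi\,uu^T\,d\nu=G\dot WG,\qquad
W_t=\int_0^t\!dt'\!\int\frac{\bar\chi\,vv^T}{1+v^TG_{t'}v}\,d\nu .
\]
The drift is bounded and locally Lipschitz in $G$, and the jumps are bounded. So
the process is well defined, and it is bounded for fixed $N$ and $d$. The drift
compensates the jumps, so $G_t$ is a martingale.

By the Sherman-Morrison formula a jump adds $vv^T$ to $G^{-1}$. A jump preserves
definiteness: if $G\succ0$ then $G^{-1}+vv^T\succ0$, and if $G\prec0$ then
$G-uu^T\prec0$. Between an arrival at $t_0$ and the next one, the matrix
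$Y=G_t(G_{t_0}^{-1}-W_t+W_{t_0})-1$ solves $\dot Y=G\dot WY$ with $Y(t_0)=0$.
Hence $Y=0$, and $G_t$ remains invertible. We conclude that
\begin{equation}
G_t^{-1}=g^{-1}+L^{\rm acc}_t-W_t,\qquad \sigma G_t^{-1}\succ0,
\label{inv}
\end{equation}
where $L_t^{\rm acc}$ is the sum of $vv^T$ over the accepted arrivals. It remains
to show that rejections are rare.

\emph{Step 2: moments.} For even $k\ge2$, the drift of $\Tr G^k$, including the
mean effect of the jumps, is
\[
\int\bar\chi\,\bigl[\Tr(G-uu^T)^k-\Tr G^k+k\,u^TG^{k-1}u\bigr]\,d\nu .
\]
The bracket is a sum of terms $\pm\prod_{\alpha=1}^ju^TG^{k_\alpha}u$, with
$2\le j\le k$ and $\sum k_\alpha=k-j$. By H\"older's inequality for the spectral
measure of $u$, and by Eq.~(\ref{u}), each term is bounded in modulus by
\[
|u|^{2j-2}\,u^T|G|^{k-j}u\le C\,v^T|G|^{k-j+2}v\le C\,v^T(1+G^k)v .
\]
By Eq.~(\ref{iso}) the drift is at most $C_k\Tr(1+G^k)$. Gronwall's lemma gives
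$\E\Tr G_t^k\le C_k\dim\HH$ for $t\le T$.

Let $w$ be a test vector with law $\nu/|\nu|$, independent of the process. Then
$\E\,w^TG_t^kw=\E\Tr G_t^k/|\nu|\le C_k$. Since $|w|^2=2$, Jensen's inequality
gives
\begin{equation}
\sup_{t\le T}\E\bigl(|G_tw|^{2q}+|G_t^2w|^{2q}\bigr)\le C_q .
\label{mom}
\end{equation}

\emph{Step 3: rejections.} We have
\begin{equation}
w^TG_tw=2g+M_t,\qquad
|G_tw|^2=2g^2+M'_t+\int_0^t\!dt'\!\int\bar\chi\,|u|^2(u\cdot w)^2\,d\nu .
\label{two}
\end{equation}
Here $M$ and $M'$ are the compensated sums of the jumps $-(u\cdot w)^2$ and
$-2(u\cdot Gw)(u\cdot w)+|u|^2(u\cdot w)^2$, respectively. Both jumps are bounded
in modulus by $\zeta=C[(v\cdot Gw)^2+(v\cdot G^2w)^2]$.

Kunita's inequality for compensated Poisson integrals (Ref.~\cite{App},
Theorem 4.4.23) gives, for integer $q\ge2$,
\[
\E\sup_{t\le T}|M_t|^q\le C_q\,\E\Bigl[\Bigl(\int_0^T\!dt\!\int\zeta^2d\nu\Bigr)^{q/2}
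+\int_0^T\!dt\!\int\zeta^qd\nu\Bigr]\le C_q\,(d^{-q/2}+d^{1-q}),
\]
and likewise for $M'$. The second step uses Eqs.~(\ref{iso}) and~(\ref{mom}). So
both martingales stay in $[-\delta,\delta]$, except with probability
$O(d^{-q/2})$.

By Eqs.~(\ref{iso}) and~(\ref{u}), and the identity
$|u|^2(u\cdot w)^2=|Gv|^2(v\cdot Gw)^2/(1+v^TGv)^2$, we can bound the last term
of Eq.~(\ref{two}). Indeed, where $\chi>0$, Eq.~(\ref{Tstar}) gives
\begin{equation}
\frac{|Gv|^2}{(1+v^TGv)^2}\le\frac1{T_*-t}.
\label{ric}
\end{equation}
Hence the inner integral in Eq.~(\ref{two}) is at most $|G_{t'}w|^2/(T_*-t')$.
When both martingales stay in $[-\delta,\delta]$, Gronwall's lemma gives
$|G_tw|^2\le(2g^2+\delta)/(1-t/T_*)$. Then $\chi(t,G_t,w)=1$ for all $t\le T$.
Since $q$ is arbitrary,
\begin{equation}
\E\int_0^T\!dt\!\int(1-\chi)\,d\nu\le CNd^{-K}.
\label{rej}
\end{equation}

\emph{Step 4: the set $U$.} Let $R_i$ be the part of the double integral in
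Eq.~(\ref{rej}) that comes from pairs containing $i$. Put $i$ in $U$ if
$R_i>\delta$, or $\deg i>2Z$, or $i$ belongs to a rejected first arrival. The
expected number of rejected first arrivals is also bounded by Eq.~(\ref{rej}),
and $\PP(\deg i>2Z)\le e^{-cd}$. Therefore $\E|U|\le CNd^{-K}$.

Let $x$ vanish on $U$. Then $x^TLx=x^TL^{\rm acc}_Tx$. Using
$(v\cdot x)^2\le2|x_i|^2+2|x_j|^2$, and averaging over directions on the pairs
already used, we get
\[
\int_0^T\!dt\!\int(1-\bar\chi)(v\cdot x)^2d\nu
\le2\sum_iR_i|x_i|^2+\frac TN\sum_{l=\{i,j\}}|x_i-x_j|^2
\le\Bigl(2\delta+\frac{4TZ}N\Bigr)|x|^2 .
\]
Moreover $|v^TGv-2g|\le2\delta$ where $\bar\chi>0$, and $v\cdot x=v\cdot\Pi x$.
It follows that
\[
\Bigl|x^TW_Tx-\frac{p}{1+2g}|\Pi x|^2\Bigr|\le[C'\delta+o(1)]\,|x|^2,
\]
with $C'$ independent of $\delta$. Choose $\delta$ small and evaluate
Eq.~(\ref{inv}) on $\Pi x$ to obtain Eq.~(\ref{pin}).
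\end{proof}

\section{The upper bound}\label{upper}

We construct a set $E$ of exceptional sites such that $\sigma(L-\lambda)$ is
positive on the vectors of $\HH$ that vanish on $E$.

Choose $\lambda'$ close to $\lambda$, and an admissible $g$ of sign $\sigma$,
with $\sigma\lambda<\sigma\lambda'<\sigma\Lambda(g)$. Put
\[
s=(1+g)\lambda',\qquad \theta=|g|/(1+g).
\]
By continuity we can arrange that $I(s)\ge\Phi(\lambda)-\eta/4$.
Equation~(\ref{sub}) gives $f_p(\theta)=\sigma(1+g)[\Lambda(g)-\lambda']>0$, so
$J(\theta)>0$. Fix an integer $m>4I(s)/J(\theta)$. Call a site \emph{good} if it
is $\theta$-safe and \emph{bad} otherwise.

\subsection{Exceptional sites}

A site $i$ belongs to $E$ if at least one of the following holds:

(a) $\deg i>C_0d$ or $\|D_i\|>C_0$;

(b) $i$ is not $\theta_*$-safe;

(c) $i$ has more than $m$ bad neighbors;

(d) $\sigma=-1$, and $i$ has a neighbor $j$ for which no $t\in(0,1)$ makes $i$
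$t$-safe and $j$ $(1-t)$-safe.

For large $C_0$, events (a) and (b) have probability at most $e^{-dI(s)+o(d)}$,
by Eq.~(\ref{apriori}) and Lemma~\ref{ld}(i).

For (c), condition on $m$ given sites being linked to $i$. The variables attached
to different pairs are independent, and each affects at most two of these $m$
sites. By Finner's inequality~\cite{Finner}, the probability that all $m$ are bad
is at most the product of the square roots of the individual probabilities. Each
of those is at most $e^{-dJ(\theta)/2}$ for large $d$. So (c) has probability at
most $(Ze^{-dJ(\theta)/4})^m\le e^{-dI(s)}$.

For (d), fix a large integer $Q$. Let $t_i$ be the largest multiple of $1/Q$ in
$(0,1]$ at which $i$ is not safe, and $t_i=0$ if there is none. If
$t_i+t_j\le1-2/Q$, then $t=t_i+1/Q$ has the property required in (d). So (d)
implies $t_i+t_j\ge1-1/Q$ for some neighbor $j$. Given the link $\{i,j\}$ and its
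direction, $t_i$ and $t_j$ are independent. Lemmas~\ref{ld}(i) and~\ref{pair} and
the Lipschitz bound on $J$ show that (d) has probability at most
$Z(Q+1)^2e^{-d[I(s)-s/(2Q)]+o(d)}$.

For large $Q$ we obtain $\E|E|\le Ne^{-d[\Phi(\lambda)-\eta/2]}$. By Markov's
inequality, with high probability,
\begin{equation}
d\,|E|\le Ne^{-d[\Phi(\lambda)-\eta]} .
\label{E}
\end{equation}

\subsection{Vectors with small support}

The probability that some set of $k\le N/d^3$ sites spans at least $2k$ links is
at most
\[
\sum_{1\le k\le N/d^3}\binom Nk\binom{k(k-1)/2}{2k}\Bigl(\frac ZN\Bigr)^{2k}
\le\sum_{1\le k\le N/d^3}\Bigl(\frac{e^3Z^2k}{16N}\Bigr)^k=O(1/d).
\]
Assume there is no such set. We claim that
\begin{equation}
\sigma\,x^T(L-\lambda')x\ge0
\label{small}
\end{equation}
whenever $x$ is supported on a set $S$ with $|S|\le N/d^3$ and
$S\cap E=\emptyset$.

Every nonempty subset of $S$ contains a site with at most three links inside that
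subset. Removing such sites one after another, we assign each link inside $S$ to
one of its ends, so that each site receives at most three links.

For a link $l=\{i,j\}$ write $\xi_i=n_l\cdot x_i$ and $\xi_j=n_l\cdot x_j$. Then
\begin{equation}
\sigma(1+g)(\xi_i-\xi_j)^2\ge\sigma\xi_i^2-\xi_j^2/\theta ,
\label{split}
\end{equation}
because the difference of the two sides is $[g\xi_i-(1+g)\xi_j]^2/|g|$. When we
use Eq.~(\ref{split}) we say that $l$ is \emph{marked} at $j$ with parameter
$\theta$. We treat the links that meet $S$ as follows.

A link that leaves $S$ is marked at its outer end, where $x$ vanishes. A link
between two good sites of $S$ is marked at the end to which it was assigned. A
link between a good and a bad site of $S$ is marked at the good one. A link
between two bad sites of $S$ is marked at both ends, by means of
\[
\sigma(1+g)(\xi_i-\xi_j)^2\ge-\xi_i^2/t-\xi_j^2/t' .
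\]
For $\sigma=+1$ this holds with $t=t'=\infty$, and both sites are $\infty$-safe
because (b) fails. For $\sigma=-1$ it holds with $t'=1-t$, by the Cauchy-Schwarz
inequality and $1+g<1$. Because (d) fails, we can choose $t$ so that $i$ is
$t$-safe and $j$ is $t'$-safe.

Because (c) fails, each $i\in S$ has a set $F$ of at most $m+3$ marks. The site
is safe for each of their parameters. Apply Eq.~(\ref{safe}) with the smallest of
them, or with $\theta_*$ if $F$ is empty. The terms that contain $x_i$ then add
up to at least $\sigma s|x_i|^2$. Summing over $i$ gives
$\sigma(1+g)x^TLx\ge\sigma s|x|^2$, which is Eq.~(\ref{small}).

\subsection{General vectors}

We join Eqs.~(\ref{pin}) and~(\ref{small}) by a discrete form of the IMS
localization formula~\cite{CFKS}. Fix a small $\epsilon$ and a large integer $r$,
and take $U$ from Lemma~\ref{pinned} with $K=r+4$.

Delete $E$ from the graph. Let $\operatorname{dist}(i)$ be the distance from $i$
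to $U\setminus E$ in what remains, and let $S=\{i\notin E:\operatorname{dist}(i)<r\}$.
By (a), $|S|\le|U|(C_0d+1)^r$. Hence $|S|\le N/d^3$ with probability $1-O(1/d)$.

Let $x\in\HH$ vanish on $E$. Set $y_i=z_i=0$ on $E$, and elsewhere
\[
\phi_i=\frac\pi2\min\Bigl\{1,\frac{\operatorname{dist}(i)}r\Bigr\},\qquad
y_i=x_i\cos\phi_i,\qquad z_i=x_i\sin\phi_i .
\]
Then $|y|^2+|z|^2=|x|^2$. Expanding the squares link by link gives
\[
\bigl|y^TLy+z^TLz-x^TLx\bigr|
=\Bigl|\sum_{l=\{i,j\}}2[1-\cos(\phi_i-\phi_j)]\,\xi_i\xi_j\Bigr|
\le\frac{\pi^2}{8r^2}\sum_ix_i^TD_ix_i\le\frac{\pi^2C_0}{8r^2}|x|^2,
\]
where only links with both ends outside $E$ contribute.

The vector $y$ is supported on $S$, so it satisfies Eq.~(\ref{small}). The vector
$z$ vanishes on $U$, so it satisfies Eq.~(\ref{pin}). Since $x\in\HH$ and $z-x$
is supported on $S$, we have $|z-\Pi z|^2\le(|S|/N)|x|^2\le d^{-3}|x|^2$.
Altogether,
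\[
\sigma\,x^T(L-\lambda')x\ge-\Bigl[\epsilon+\frac{\pi^2C_0}{8r^2}+o(1)\Bigr]|x|^2 .
\]
Choose $\epsilon$ and $r$ so that the bracket is smaller than
$|\lambda'-\lambda|$. Then $\sigma(L-\lambda)$ is positive definite on a subspace
of $\HH$ of codimension at most $d|E|$. By the min-max principle
$\NN(\lambda)\le d|E|$, and Eq.~(\ref{E}) proves the upper bound in
Theorem~\ref{main}.

\section{The lower bound}\label{lower}

We may assume $N\ge e^{d[\Phi(\lambda)+\eta]}$, since otherwise the bound is
zero. In this appendix $g=g(\lambda)$.

\subsection{The compliance of a branch}

For $z$ between $0$ and $g$, the point $(1+z)\lambda$ lies outside the support of
$\rho_p$. The function
\[
\psi(z)=\int\frac{\rho_p(dy)}{y/(1+z)-\lambda}=(1+z)\,\tau_p\bigl((1+z)\lambda\bigr)
\]
is increasing there, and $\sigma\psi(0)>0$. Equation~(\ref{sub}) gives
$\psi(g)=g$. By the equation for $\tau_p$, any fixed point satisfies
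$\Lambda(z)=\lambda$, so $g$ is the only one in this interval. The sequence
\[
g_0=0,\qquad g_{j+1}=[g_j+\psi(g_j)]/2
\]
therefore converges monotonically to $g$, and
$\sigma g_{j+1}<\sigma\psi(g_j)<\sigma g$. Fix $r$ so that $s'=(1+g_r)\lambda$
satisfies $I(s')\le\Phi(\lambda)+\eta/4$.

Consider a site of a rooted tree. Let $n$ be the direction of the link to its
parent, and $D'$ the sum of $X_l$ over the links to its children. Call the site
\emph{regular} if, for all $0\le j<r$, the matrix
$\Gamma_j=[D'/(1+g_j)-\lambda]^{-1}$ exists and $q_j=n^T\Gamma_jn$ satisfies
\begin{equation}
1+q_j>0,\qquad \sigma q_j\ge\sigma g_{j+1}.
\label{reg}
\end{equation}
A site with a Poisson$(Z)$ number of children and independent uniform directions
is regular with probability at least $1-e^{-cd}$. Indeed, (W1) and the
concentration of the degree and of the lengths $|\gamma_l|$ show that $\Gamma_j$
is bounded and that $d^{-1}\Tr\Gamma_j$ is close to $\psi(g_j)$. Concentration on
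the sphere then shows that $q_j$ is close to $\psi(g_j)$.

\subsection{Counting isolated defects}

Take $k$ from Lemma~\ref{ld}(ii), applied at $s'$. Call $i$ a \emph{defect} if
$\deg i=k$ and $\lambda_{\min}(\sigma D_i)\le\sigma s'$. The probability $P$ of
this event is at least $e^{-d[\Phi(\lambda)+\eta/2]}$, so $NP\ge e^{d\eta/2}$.

Let $P_1$ and $P_0$ be the probabilities that $i$ is a defect given that the link
$\{i,j\}$ is present or absent. By rotation invariance $P_1$ does not depend on
the direction of the link. By exchangeability $P_1=PkN/[(N-1)Z]\le CP$, and also
$P_0\le2P$. Given the state of the pair $\{i,j\}$, the events for $i$ and $j$ are
independent. Their covariance is therefore at most
$(Z/N)(P_1-P_0)^2=o(P^2)$. By Chebyshev's inequality there are $NP[1+o(1)]$
defects with high probability.

Call a defect \emph{isolated} if the ball of radius $2r+3$ around it is a tree,
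and all other sites within distance $2r+2$ are regular and are not defects.
Condition on the links at a defect. With high probability the ball has
polynomially many sites in $d$, whereas $N\ge e^{cd}$. Breadth-first exploration
thus couples it, with probability $1-o(1)$, to a tree in which the other sites
have Poisson$(Z)$ offspring and independent uniform directions. Each of those
sites is irregular, or a defect, with probability at most $e^{-cd}$. Here the
direction of the parent link is irrelevant by rotation invariance, and $s'$ lies
outside the support of $\rho_p$.

The expected number of defects that are not isolated is thus $o(NP)$. With high
probability there are at least $NP/2$ isolated defects.

\subsection{Trial modes}

At an isolated defect $o$ choose a unit vector $x_o$ with
$\sigma x_o^TD_ox_o\le\sigma s'$. Give \emph{height} $j$ to the sites at distance
$r+1-j$ from $o$. Set $x=0$ at height $0$ and farther away. Moving outward from
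$o$, at a site $i$ of height $j+1\le r$ put
\[
x_i=\frac{\xi}{1+q_j}\,\Gamma_jn,\qquad \xi=n\cdot x_{\text{parent}} .
\]
Let $\mathcal E_i$ be the contribution to $x^T(L-\lambda)x$ of the branch that
starts at $i$, including the link to its parent. We claim that
$\sigma\mathcal E_i\le\sigma\xi^2/(1+g_j)$ if $i$ has height $j$. At height $0$
this is an equality. If it holds at height $j$, then at height $j+1$, by
Eq.~(\ref{reg}),
\[
\sigma\mathcal E_i\le\sigma\bigl[(\xi-n\cdot x_i)^2+x_i^T\Gamma_j^{-1}x_i\bigr]
=\frac{\sigma\xi^2}{1+q_j}\le\frac{\sigma\xi^2}{1+g_{j+1}} .
\]
Summing over the neighbors of $o$, which have height $r$, gives
\[
\sigma\,x^T(L-\lambda)x\le\sigma\Bigl[\frac{x_o^TD_ox_o}{1+g_r}-\lambda\Bigr]\le0 .
\]

Two isolated defects are more than $2r+2$ links apart. Their trial modes have
disjoint supports, and no link joins the supports. Hence $\sigma(L-\lambda)$ is
nonpositive on the span of all the trial modes. Intersecting this span with $\HH$
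removes at most $d$ dimensions, so for large $d$
\[
\NN(\lambda)\ge NP/2-d\ge Ne^{-d[\Phi(\lambda)+\eta]} .
\]
This completes the proof of Theorem~\ref{main}.

\medskip
\noindent\emph{Correction to Eq.~(\ref{u}).} The middle expression in
Eq.~(\ref{u}) should read $(1+v^TGv)/(T_*-t)$. This bound is equivalent to
Eq.~(\ref{ric}), which follows directly from Eq.~(\ref{Tstar}) and the definition
of $\chi$. The proof uses only Eq.~(\ref{ric}) and the conclusion $|u|^2\le C$.

\end{document}
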